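\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\def\Tr{\mathrm{Tr}}
\def\str{\mathrm{str}}
\def\sgn{\mathrm{sgn}}
\def\Aut{\mathrm{Aut}}
\def\Proof{{\sl Proof.}\ }

\title{Wild Automorphisms of Free Alternative, Malcev, and Jordan Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract} Over a field of characteristic zero, we construct wild automorphisms of free alternative algebras of rank $n\geq 11$, free Malcev algebras of rank $n\geq 10$, and free Jordan algebras of every sufficiently large rank. They move a single generator, are absolutely wild, and remain wild when new generators are adjoined. In the alternative and Malcev cases, the tame automorphisms and the automorphisms in $n-3$ variables together do not generate the automorphism group.
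\end{abstract}

\tableofcontents

\section{Introduction}

\hspace*{\parindent}

Let $K$ be a field of characteristic zero, and let $F_n$ be the free algebra on $x_1,\ldots,x_n$ in a variety $\mathfrak M$ of $K$-algebras. An endomorphism $\phi$ of $F_n$ will be recorded as the row $(\phi(x_1),\ldots,\phi(x_n))$. An automorphism is {\em elementary} if it replaces one generator $x_i$ by $\lambda x_i+f$, where $0\neq\lambda\in K$ and $f$ does not involve $x_i$, and fixes the other generators. Products of elementary automorphisms are {\em tame}, and all other automorphisms are {\em wild}. The tame generators problem for $\mathfrak M$ asks whether wild automorphisms exist.

There are none in free Lie algebras of finite rank \cite{Cohn}, or in polynomial and free associative algebras of rank two \cite{Jung,Cz,ML}. In rank three, the Nagata automorphism of the polynomial algebra and the Anick automorphism of the free associative algebra are wild \cite{SU04,U07}. The Nagata automorphism becomes tame after one variable is added \cite{Smith}. We call an automorphism {\em stably wild} if it remains wild after any number of fixed generators is adjoined. Following \cite{SU25}, we call it {\em absolutely wild} if, for some $j$, no tame automorphism agrees with it modulo terms of degree greater than $j$. Absolutely wild automorphisms are known for the algebra of generic $2\times2$ matrices and for nonabelian, nonmetabelian polynilpotent varieties of Lie algebras \cite{SU25}.

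This paper deals with the three classical nonassociative varieties: alternative, Malcev, and Jordan algebras. Two-generated alternative algebras are associative and two-generated Malcev algebras are Lie, so in these two varieties everything is tame in rank two. As far as we know, no wild automorphism of a free alternative, Malcev, or Jordan algebra has been found in any rank.

Our main result is that all three varieties have automorphisms that are both stably and absolutely wild. Write $L_a$ and $R_a$ for left and right multiplication by $a$. Each of our examples is a Chein automorphism
\[
\phi_\Theta=(x_1,\ldots,x_{n-1},x_n+\Theta x_n),
\]
where $\Theta$ is a multiplication operator that does not involve $x_n$. For alternative algebras of rank $n\geq 11$ one can take
\[
\Theta=\sum_{\pi\in S_{10}}\sgn(\pi)\,(L_{x_{\pi(1)}x_{\pi(2)}}-L_{x_{\pi(1)}}L_{x_{\pi(2)}})L_{x_{\pi(3)}}\cdots L_{x_{\pi(9)}}R_{x_{\pi(10)}}.
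\]
A similar operator of degree $9$ works for Malcev algebras of rank $n\geq 10$. For Jordan algebras, $\Theta$ is multiplication by a suitable nilpotent element. In that case we prove that a bound on the rank exists, but we do not compute it. The ranks below these bounds, and fields of positive characteristic, are not treated.

The approach comes from Umirbaev's proof \cite{U26} that the Chein automorphism $x_1\mapsto x_1+[[x_2,x_3],x_1]$ of a free metabelian Lie algebra is wild. There, tameness would produce an invertible matrix that factors into elementary matrices. The factorization forces a certain trace into a space of commutators, and the operator defining the automorphism lies outside that space. We carry this scheme over to the universal multiplicative enveloping algebra of $F_n$. In \cite{U26} the required factorization rests on theorems of Suslin and Tulenbaev. Here the chain rule supplies it, and the trace condition takes the homogeneous form that goes back to Bryant and Drensky \cite{BD} (see also \cite{SU25}).

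The difficulty in our setting is to find the operator. In a metabelian algebra, nilpotent operators are at hand. We need an operator $\Theta$ that is nilpotent over the free algebra of the whole variety and is not a sum of commutators. Ordinary traces cannot certify the second property, since they vanish on nilpotent operators. We obtain nilpotency from the structure theory of the three varieties, and we detect $\Theta$ by traces with values in a Grassmann algebra. The use of superalgebras to build nil examples is due to Shestakov \cite{Sh91} and to Medvedev and Zelmanov \cite{MZ}. The test objects below are known ones, taken from \cite{Sh91,ShT,ES,Kac}.

Section 2 gives the trace condition for products of elementary matrices. Section 3 turns it into a wildness criterion for Chein automorphisms. Sections 4 and 5 apply the criterion to alternative and Malcev algebras. Section 6 shows that, in these two varieties, new wild automorphisms keep appearing as the rank grows. Jordan algebras are treated in Section 7.

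\section{Traces of Invertible Matrices}

\hspace*{\parindent}

Let $\Lambda=\bigoplus_{i\geq0}\Lambda_i$ be a graded unital associative $K$-algebra, and let $[\Lambda,\Lambda]$ be the linear span of its commutators. Denote by $GE_m(\Lambda)$ the group generated by $GL_m(K)$ and the elementary matrices $e_{ij}(a)=I+aE_{ij}$, where $i\neq j$ and $a\in\Lambda$. The following statement is a form of the criterion of \cite{BD}. It plays the role of Proposition 1 of \cite{U26}.

\begin{proposition}\label{p1}
Let $d\geq1$ and $S=I+T\in GE_m(\Lambda)$, where all entries of $T$ lie in $\Lambda_{\geq d}$. Then
\[
\Tr(T)\in[\Lambda,\Lambda]+\Lambda_{>d}.
\]
\end{proposition}

Let $D$ be the derivation of $\Lambda$ that multiplies $\Lambda_i$ by $i$, and apply it to matrices entrywise. For $S\in GL_m(\Lambda)$ put
\[
\delta(S)=\Tr(S^{-1}D(S))+[\Lambda,\Lambda]\ \in\ \Lambda/[\Lambda,\Lambda].
\]

\begin{lemma}\label{l1} The map $\delta$ is a group homomorphism, and it vanishes on $GE_m(\Lambda)$.
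\end{lemma}
\Proof We have $\Tr(XY)\equiv\Tr(YX)$ modulo $[\Lambda,\Lambda]$ for all $X,Y\in M_m(\Lambda)$. Hence the equality
\[
(SS')^{-1}D(SS')=S'^{-1}\bigl(S^{-1}D(S)\bigr)S'+S'^{-1}D(S')
\]
gives $\delta(SS')=\delta(S)+\delta(S')$. The derivation $D$ kills $GL_m(K)$. For $S=e_{ij}(a)$, the matrix $S^{-1}D(S)=D(a)E_{ij}$ has trace zero. $\Box$

\medskip

{\bf Proof of Proposition \ref{p1}}. We have $S^{-1}=I-S^{-1}T$, and $D(S)\equiv dT$ modulo $\Lambda_{>d}$. Therefore
\[
\Tr(S^{-1}D(S))\equiv d\,\Tr(T)\pmod{\Lambda_{>d}}.
\]
The left-hand side lies in $[\Lambda,\Lambda]$ by Lemma \ref{l1}, and $d\neq0$ in $K$. $\Box$

\medskip

By a {\em trace} on $\Lambda$ we mean a linear map that vanishes on $[\Lambda,\Lambda]$. Fix an algebraic closure $\overline K$ of $K$. Let $G=G_0\oplus G_1$ be the unital Grassmann algebra over $\overline K$ on $\xi_1,\xi_2,\ldots$, split into its even and odd parts. Let $M_{p|q}(G)$ be the algebra of block matrices
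\[
X=\begin{pmatrix}X_{00}&X_{01}\\ X_{10}&X_{11}\end{pmatrix}
\]
whose diagonal blocks have sizes $p$ and $q$ and entries in $G_0$, and whose other two blocks have entries in $G_1$. Put $\str(X)=\Tr(X_{00})-\Tr(X_{11})$.

\begin{lemma}\label{l2}
$(a)$ The projection $G\to G_1$ is a trace on $G$.

$(b)$ The map $\str$ is a trace on $M_{p|q}(G)$.
\end{lemma}
\Proof Since $G_0$ is central, $[G,G]=[G_1,G_1]\subseteq G_0$. This proves $(a)$. Next,
\[
\str(XY)=\Tr(X_{00}Y_{00})-\Tr(X_{11}Y_{11})+\Tr(X_{01}Y_{10})-\Tr(X_{10}Y_{01}).
\]
Odd elements anticommute, so $-\Tr(X_{10}Y_{01})=\Tr(Y_{01}X_{10})$. The expression is therefore symmetric in $X$ and $Y$. $\Box$

\section{Chein Automorphisms and Nilpotent Operators}

\hspace*{\parindent}

Our algebras are not assumed to be unital. Adjoin one more free generator $z$ to $F_n$. The elements of degree one in $z$ form a unital associative algebra $U_n$ under substitution for $z$. This is the {\em universal multiplicative enveloping algebra} of $F_n$ (see \cite{Jac}). We write its elements as operators applied to $z$ from the left, so that $L_az=az$ and $R_az=za$.

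The algebra $U_n$ is generated by the operators $L_a,R_a$ with $a\in F_n$, and it is graded by the degree in $x_1,\ldots,x_n$. A left $U_n$-module is the same thing as an $F_n$-bimodule $M$ whose split null extension $F_n\oplus M$ lies in $\mathfrak M$. Every endomorphism of $F_n$ acts on $U_n$. For $k\leq n$, the algebra $U_k$ is a retract of $U_n$.

For $f\in F_n$ define $\partial_jf\in U_n$ by requiring that $(\partial_jf)z$ be the part of
\[
f(x_1,\ldots,x_j+z,\ldots,x_n)
\]
of degree one in $z$. The Jacobian matrix of $\phi=(f_1,\ldots,f_n)$ is $J(\phi)=[\partial_jf_i]$. It satisfies the chain rule
\begin{equation}\label{f1}
J(\phi\psi)=\phi(J(\psi))\,J(\phi).
\end{equation}

\begin{lemma}\label{l3} If $\phi$ is tame, then $J(\phi)\in GE_n(U_n)$.
\end{lemma}
\Proof The elementary automorphism $x_i\mapsto\lambda x_i+f$ has Jacobian matrix
\[
\Bigl(\prod_{j\neq i}e_{ij}(\partial_jf)\Bigr)\bigl(I+(\lambda-1)E_{ii}\bigr).
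\]
Automorphisms of $U_n$ preserve $GE_n(U_n)$, so the claim follows from (\ref{f1}). $\Box$

\begin{proposition}\label{p2}
Let $\Theta\in U_k$ be homogeneous of degree $d\geq1$. Suppose that $\Theta$ is nilpotent and that $\Theta\notin[U_k,U_k]$. Then, for every $n>k$,
\[
\phi_\Theta=(x_1,\ldots,x_{n-1},x_n+\Theta x_n)
\]
is a stably wild and absolutely wild automorphism of $F_n$.
\end{proposition}
\Proof The element $1+\Theta$ is invertible in $U_k$. The endomorphism that sends $x_n$ to $(1+\Theta)^{-1}x_n$ and fixes the other generators is inverse to $\phi_\Theta$.

Write $J(\phi_\Theta)=I+T$. Only the last row of $T$ is nonzero, its entries have degree $d$, and $\Tr(T)=\Theta$. Suppose that a tame automorphism $\psi$ agrees with $\phi_\Theta$ modulo terms of degree greater than $d+1$. Then $J(\psi)=I+T'$, where $T'\equiv T$ modulo $(U_n)_{>d}$. Lemma \ref{l3} and Proposition \ref{p1} give
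\[
\Theta\in[U_n,U_n]+(U_n)_{>d}.
\]
The subspace $[U_n,U_n]$ is graded, so $\Theta\in[U_n,U_n]$. Applying the retraction $U_n\to U_k$, we get $\Theta\in[U_k,U_k]$, which is a contradiction. Thus $\phi_\Theta$ is absolutely wild.

Up to a permutation of the generators, adjoining fixed generators only increases $n$. Hence $\phi_\Theta$ is also stably wild. $\Box$

\begin{lemma}\label{l4} Let $\Theta\in U_k$ be homogeneous of positive degree. If $\Theta$ annihilates every irreducible $F_k$-bimodule in $\mathfrak M$, then $\Theta$ is nilpotent.
\end{lemma}
\Proof The operator $\Theta$ kills every simple $U_k$-module, so it belongs to the Jacobson radical of $U_k$. Hence $1-\Theta$ has an inverse in $U_k$. Comparing homogeneous components, we see that the nonzero components of this inverse are exactly the nonzero powers $1,\Theta,\Theta^2,\ldots$ There can be only finitely many of them. $\Box$

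\section{Wild Automorphisms of Free Alternative Algebras}

\hspace*{\parindent}

In this section $\mathfrak M$ is the variety of alternative algebras. It is defined by the requirement that the associator $(a,b,c)=(ab)c-a(bc)$ be skew-symmetric. Put
\[
\Delta(a,b)=L_{ab}-L_aL_b,
\]
so that $\Delta(a,b)z=(a,b,z)$. For even $k\geq10$ define
\begin{equation}\label{f2}
\Theta_k=\sum_{\pi\in S_k}\sgn(\pi)\,\Delta(x_{\pi(1)},x_{\pi(2)})L_{x_{\pi(3)}}\cdots L_{x_{\pi(k-1)}}R_{x_{\pi(k)}}\in U_k.
\end{equation}

Irreducible alternative bimodules of arbitrary dimension were classified by Shestakov \cite{Sh79} and by Shestakov and Trushina \cite{ShT}. Apart from associative bimodules, there are only the Cayley bimodules over quaternion algebras and the regular bimodules over octonion algebras. We use the classification in the following form.

\medskip

$(A)$ {\em Let $M$ be an irreducible alternative bimodule over an alternative $K$-algebra $A$, and suppose that $M$ is not an associative bimodule. Then there are an extension field $Z$ of $K$ and a quaternion or octonion $Z$-algebra $C$ such that $M$ is a $Z$-linear $C$-bimodule and $A$ acts on $M$ through a $K$-homomorphism $A\to C$.}

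\begin{lemma}\label{l5} The operator $(\ref{f2})$ is nilpotent.
\end{lemma}
\Proof Let $M$ be an irreducible alternative $F_k$-bimodule. If $M$ is associative, then every $\Delta(a,b)$ acts on it as zero, and so does $\Theta_k$.

Otherwise apply $(A)$. The action of $\Theta_k$ on $M$ is a value of a $Z$-multilinear alternating map $C^k\to\mathrm{End}_Z(M)$. This map is zero because $\dim_ZC\leq8<k$. Lemma \ref{l4} completes the proof. $\Box$

\medskip

Let $\omega\in\overline K$ be a primitive cube root of unity, and put
\[
P=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad Q=\begin{pmatrix}0&\omega\\ \omega^2&0\end{pmatrix}.
\]
Then
\[
P^2=Q^2=I,\qquad PQ=\mathrm{diag}(\omega^2,\omega),\qquad PQ+QP=-I.
\]
For $a\in F_n$, let $\bar a\in G_1$ be the linear part of $a$, with each $x_i$ replaced by $\xi_i$.

\begin{lemma}\label{l6} There is a homomorphism $\rho:U_n\to M_{1|1}(G)$ such that
\[
\rho(L_a)=\bar aP,\qquad \rho(R_a)=\bar aQ\qquad(a\in F_n).
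\]
For $n\geq k$ we have $\str(\rho(\Theta_k))=k!\,(\omega-\omega^2)\,\xi_1\cdots\xi_k\neq0$.
\end{lemma}
\Proof Make $M=M_{1|1}(G)$ an $F_n$-bimodule by setting $a\cdot m=\bar aPm$ and $m\cdot a=\bar aQm$. Products of elements of $F_n$ act as zero, and $\bar b\bar a=-\bar a\bar b$. Therefore
\begin{align*}
(a,b,m)&=-\bar a\bar bP^2m=-\bar a\bar b\,m,\\
(a,m,b)&=(\bar b\bar aQP-\bar a\bar bPQ)m=\bar a\bar b\,m,\\
(m,a,b)&=\bar b\bar aQ^2m=-\bar a\bar b\,m.
\end{align*}
Associators with two arguments in $M$ vanish in the split null extension. So the associator of $F_n\oplus M$ is skew-symmetric, and $M$ is a $U_n$-module. The algebra $M_{1|1}(G)$ acts faithfully on itself, and this gives $\rho$.

We have $\rho(\Delta(a,b))=-\bar a\bar bI$, and $P^{k-3}=P$ because $k$ is even. Hence every signed summand of (\ref{f2}) is mapped to $-\xi_1\cdots\xi_kPQ$. The formula for the supertrace follows. $\Box$

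\begin{theorem}\label{t1} Let $F_n$ be the free alternative algebra of rank $n\geq11$ over a field of characteristic zero. For every even $k$ with $10\leq k<n$, the Chein automorphism $\phi_{\Theta_k}$ defined by $(\ref{f2})$ is stably wild and absolutely wild.
\end{theorem}
\Proof The operator $\Theta_k$ is nilpotent by Lemma \ref{l5}. By Lemmas \ref{l2} and \ref{l6}, the map $\str\circ\rho$ is a trace on $U_k$ that does not vanish at $\Theta_k$. So Proposition \ref{p2} applies. $\Box$

\section{Wild Automorphisms of Free Malcev Algebras}

\hspace*{\parindent}

Now let $\mathfrak M$ be the variety of Malcev algebras. In characteristic zero it is defined by anticommutativity and the identity \cite{Sagle}
\begin{equation}\label{f3}
(ac)(bd)=((ab)c)d+((bc)d)a+((cd)a)b+((da)b)c.
\end{equation}
Here we put
\[
\Delta(a,b)=L_aL_b-L_bL_a-L_{ab}.
\]
A module is a {\em Lie module} if all the operators $\Delta(a,b)$ vanish on it. For odd $k\geq9$ define
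\begin{equation}\label{f4}
\Theta_k=\sum_{\pi\in S_k}\sgn(\pi)\,\Delta(x_{\pi(1)},x_{\pi(2)})L_{x_{\pi(3)}}\cdots L_{x_{\pi(k)}}\in U_k.
\end{equation}

Irreducible non-Lie Malcev modules are also known, with no restriction on the dimension (see Elduque and Shestakov \cite{ES}). They come from the regular modules of the seven-dimensional simple Malcev algebras and from the two-dimensional non-Lie module of $\mathfrak{sl}_2$. We need the following form of this result.

\medskip

$(M)$ {\em Let $M$ be an irreducible non-Lie module over a Malcev $K$-algebra $A$. Then there are an extension field $Z$ of $K$ and a Malcev $Z$-algebra $C$ with $\dim_ZC\leq7$ such that $M$ is a $Z$-linear $C$-module and $A$ acts on $M$ through a $K$-homomorphism $A\to C$.}

\begin{lemma}\label{l7} The operator $(\ref{f4})$ is nilpotent.
\end{lemma}
\Proof Each summand of $\Theta_k$ contains a factor $\Delta$, so $\Theta_k$ kills every Lie module. It is multilinear and alternating in $k>7$ variables, so by $(M)$ it kills every irreducible non-Lie module as well. Now apply Lemma \ref{l4}. $\Box$

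\begin{lemma}\label{l8} There is a homomorphism $\rho:U_n\to G$ such that $\rho(L_a)=\bar a$ for all $a\in F_n$. For $n\geq k$ we have $\rho(\Theta_k)=2\,k!\,\xi_1\cdots\xi_k$.
\end{lemma}
\Proof Make $M=G$ an $F_n$-bimodule by setting $a\cdot m=-m\cdot a=\bar am$. It suffices to check (\ref{f3}) in $F_n\oplus M$ when exactly one argument lies in $M$. For anticommutative algebras, (\ref{f3}) is invariant under cyclic permutations of $a,b,c,d$. So we may take $a=m\in M$ and $b,c,d\in F_n$.

Products of elements of $F_n$ act as zero. Thus the left-hand side of (\ref{f3}) vanishes, and the right-hand side equals
\[
((mb)c)d+((dm)b)c=(-\bar d\,\bar c\,\bar b+\bar c\,\bar b\,\bar d)\,m.
\]
This is zero because $\bar c\,\bar b$ is central in $G$. Hence $M$ is a $U_n$-module, and we obtain $\rho$.

Finally, $\rho(\Delta(a,b))=2\bar a\bar b$. So every signed summand of (\ref{f4}) is mapped to $2\xi_1\cdots\xi_k$. $\Box$

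\begin{theorem}\label{t2} Let $F_n$ be the free Malcev algebra of rank $n\geq10$ over a field of characteristic zero. For every odd $k$ with $9\leq k<n$, the Chein automorphism $\phi_{\Theta_k}$ defined by $(\ref{f4})$ is stably wild and absolutely wild.
\end{theorem}
\Proof Since $k$ is odd, $\rho(\Theta_k)$ is a nonzero element of $G_1$. By Lemma \ref{l2}$(a)$, it follows that $\Theta_k\notin[U_k,U_k]$. The operator $\Theta_k$ is nilpotent by Lemma \ref{l7}, so Proposition \ref{p2} applies. $\Box$

\section{Generators of the Automorphism Groups}

\hspace*{\parindent}

For free metabelian Lie algebras of rank at least four, the tame automorphisms together with one automorphism in three variables generate the whole automorphism group (see \cite{U26}). Nothing of this kind holds for alternative or Malcev algebras. For $m\leq n$, we regard $\Aut(F_m)$ as a subgroup of $\Aut(F_n)$ that fixes $x_{m+1},\ldots,x_n$.

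\begin{theorem}\label{t3} Let $F_n$ be a free alternative algebra of rank $n\geq11$ or a free Malcev algebra of rank $n\geq10$, over a field of characteristic zero. Then the tame automorphisms and $\Aut(F_{n-3})$ generate a proper subgroup of $\Aut(F_n)$.
\end{theorem}
\Proof In the alternative case, let $\Lambda=M_{1|1}(G)$, let $t=\str$, and take $\rho$ from Lemma \ref{l6}. In the Malcev case, let $\Lambda=G$, let $t$ be the projection onto $G_1$, and take $\rho$ from Lemma \ref{l8}. Grade $\Lambda$ by the degree in the $\xi_i$. For $\phi\in\Aut(F_n)$ put
\[
\kappa(\phi)=t\bigl(\delta(\rho(J(\phi)))\bigr)\in G.
\]

The linear part of $\phi$ defines a graded automorphism $\bar\phi$ of $G$, and hence of $\Lambda$. It commutes with $t$ and $D$. Moreover, $\rho\circ\phi=\bar\phi\circ\rho$ on $U_n$, as one checks on the generators $L_a,R_a$. By (\ref{f1}) and Lemma \ref{l1},
\[
\kappa(\phi\psi)=\kappa(\phi)+\bar\phi(\kappa(\psi)).
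\]
Consequently, the automorphisms $\phi$ for which $\kappa(\phi)$ has degree at most $n-3$ form a subgroup $H$.

Lemmas \ref{l1} and \ref{l3} show that $\kappa$ vanishes on tame automorphisms. If $\phi\in\Aut(F_{n-3})$, then $\kappa(\phi)$ involves only $\xi_1,\ldots,\xi_{n-3}$. So $H$ contains both groups in the statement.

Choose $k\in\{n-2,n-1\}$ to be even in the alternative case and odd in the Malcev case. Then $\Theta_k$ is defined. The matrix $\rho(J(\phi_{\Theta_k}))$ is triangular with diagonal $1,\ldots,1,1+\rho(\Theta_k)$, and $\rho(\Theta_k)^2=0$. Therefore
\[
\kappa(\phi_{\Theta_k})=k\,t(\rho(\Theta_k)).
\]
This is a nonzero element of degree $k>n-3$. Hence $\phi_{\Theta_k}\notin H$. $\Box$

\section{Wild Automorphisms of Free Jordan Algebras}

\hspace*{\parindent}

Let $\mathfrak M$ be the variety of Jordan algebras. We shall find a nilpotent element $r$ of a free Jordan algebra such that $L_r$ is not a sum of commutators.

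Consider two T-ideals of the free Jordan algebra of countable rank. The first, $\mathcal S$, consists of the polynomials that vanish on all special Jordan algebras. The second, $\mathcal C$, is generated by the multilinear polynomials that are alternating in some $28$ of their variables. An {\em Albert ring} is a central order in a $27$-dimensional Albert algebra over a field. Thus $\mathcal C$ vanishes on every Albert ring. We use two known theorems.

\medskip

$(J1)$ (Zelmanov \cite{Z79}) {\em A prime Jordan algebra without nonzero nil ideals is an Albert ring or a homomorphic image of a special Jordan algebra.}

\medskip

$(J2)$ (Kac \cite{Kac}; Medvedev and Zelmanov \cite{MZ}) {\em The Kac superalgebra $B=B_0\oplus B_1$ over $\overline K$ is a simple unital Jordan superalgebra with $\dim B_0=6$ and $\dim B_1=4$. It is not a homomorphic image of a special Jordan superalgebra.}

\begin{lemma}\label{l9} If $r\in F_k$ belongs to $\mathcal S\cap\mathcal C$, then $L_r$ is nilpotent in $U_k$.
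\end{lemma}
\Proof We first show that $r$ is nilpotent. If it is not, choose an ideal $\mathfrak p$ of $F_k$ that is maximal among the ideals containing no power of $r$. Every nonzero ideal of $F_k/\mathfrak p$ contains a power of the image of $r$, and no such power is zero. Hence $F_k/\mathfrak p$ is prime and has no nonzero nil ideals. By $(J1)$, it satisfies all the identities in $\mathcal S$ or all the identities in $\mathcal C$. In either case $r\in\mathfrak p$, a contradiction. So $r^N=0$ for some $N\geq1$.

The rest of the argument is classical (see \cite{Jac}). The operators $L_r$ and $L_{r^2}$ generate a commutative subalgebra $A$ of $U_k$, and
\[
L_{r^{j+2}}=2L_rL_{r^{j+1}}-(2L_r^2-L_{r^2})L_{r^j}\qquad(j\geq0),
\]
where $L_{r^0}=1$. Let $\chi$ be a homomorphism of $A$ into an algebraically closed field. Choose $s,t$ in that field with
\[
s+t=2\chi(L_r),\qquad st=\chi(2L_r^2-L_{r^2}).
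\]
The recurrence gives $2\chi(L_{r^j})=s^j+t^j$ for all $j$. Hence $s^N+t^N=s^{N+1}+t^{N+1}=0$, which forces $s=t=0$. Thus $L_r$ lies in every prime ideal of $A$, and so it is nilpotent. $\Box$

\medskip

The Grassmann envelope
\[
E=(G_0\otimes B_0)\oplus(G_1\otimes B_1),\qquad(\gamma\otimes a)(\eta\otimes b)=\gamma\eta\otimes ab,
\]
is a Jordan algebra. Let $f$ be a multilinear Jordan polynomial, and let $b_1,\ldots,b_d\in B$ be homogeneous. There is a unique homogeneous element $f[b_1,\ldots,b_d]\in B$ such that
\[
f(\gamma_1\otimes b_1,\ldots,\gamma_d\otimes b_d)=\gamma_1\cdots\gamma_d\otimes f[b_1,\ldots,b_d]
\]
whenever each $\gamma_i$ has the parity of $b_i$. For a T-ideal $\mathcal I$, let $\mathcal I(B)$ be the $\overline K$-span of these elements, taken over all multilinear $f\in\mathcal I$. Multiplying $f$ by a new variable shows that $\mathcal I(B)$ is a graded ideal of $B$.

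\begin{lemma}\label{l10} $\mathcal S(B)=\mathcal C(B)=B$.
\end{lemma}
\Proof Since $B$ is simple, it suffices to show that both ideals are nonzero.

In characteristic zero, the relations among the generators of a free special Jordan superalgebra are the consequences of the superized multilinear elements of $\mathcal S$. If $\mathcal S(B)=0$, then $B$ satisfies all these relations. It is then a homomorphic image of a free special Jordan superalgebra, contrary to $(J2)$.

Now fix $0\neq b\in B_1$. Let $v\in B$ be nonzero and homogeneous. The ideal generated by $v$ contains $1$, and $b\cdot1\neq0$. Hence there is a product $W$ of multiplications by homogeneous elements, possibly empty, such that $b\cdot W(v)\neq0$. This element is again homogeneous. Start with $v=1$ and repeat the step $28$ times. We obtain a multilinear monomial $\mu$ that takes a nonzero value on $B$, with $28$ of its variables equal to $b$.

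To evaluate $\mu$ in $E$, substitute $\xi_1\otimes b,\ldots,\xi_{28}\otimes b$ for these variables. Use disjoint Grassmann monomials in the other generators as coefficients of the remaining variables. The resulting value is nonzero, and a permutation of the $28$ arguments multiplies it by the sign of the permutation. So the alternation of $\mu$ over these variables, which lies in $\mathcal C$, takes $28!$ times that value. Therefore $\mathcal C(B)\neq0$. $\Box$

\begin{lemma}\label{l11} For some $k$ there is a multilinear element $r\in F_k$ in $\mathcal S\cap\mathcal C$ such that $L_r\notin[U_k,U_k]$.
\end{lemma}
\Proof Define a linear function $\ell$ on $B$ by $\ell(B_1)=0$ and
\[
\ell(v)=\Tr(L_v|_{B_0})-\Tr(L_v|_{B_1})\qquad(v\in B_0).
\]
Then $\ell(1)=6-4\neq0$. By Lemma \ref{l10}, we have $1\in\mathcal S(B)\,\mathcal C(B)$. Hence there are multilinear $g\in\mathcal S$ and $h\in\mathcal C$ in disjoint sets of variables such that their product $r=gh\in F_k$ has a value
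\[
v=r[b_1,\ldots,b_k]\quad\text{with}\quad\ell(v)\neq0.
\]
In particular, $v$ is even. Clearly $r\in\mathcal S\cap\mathcal C$.

Choose Grassmann monomials $\gamma_i$ of the parity of $b_i$ such that $\gamma=\gamma_1\cdots\gamma_k\neq0$. The homomorphism $F_k\to E$ given by $x_i\mapsto\gamma_i\otimes b_i$ makes $E$ a $U_k$-module.

A homogeneous basis of $B$ identifies $E$ with the space of columns having six entries in $G_0$ and four entries in $G_1$. Multiplication by any element of $E$ is given by a matrix in $M_{6|4}(G)$. This algebra acts faithfully on the columns, because $G$ has infinitely many generators. We thus obtain a homomorphism $\rho:U_k\to M_{6|4}(G)$.

The element $r$ is mapped to $\gamma\otimes v$. Hence
\[
\str(\rho(L_r))=\ell(v)\,\gamma\neq0.
\]
By Lemma \ref{l2}$(b)$, the operator $L_r$ is not in $[U_k,U_k]$. $\Box$

\begin{theorem}\label{t4} Over a field of characteristic zero, there are an integer $k$ and a multilinear Jordan polynomial $r(x_1,\ldots,x_k)$ such that, for every $n>k$,
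\[
(x_1,\ldots,x_{n-1},x_n+r(x_1,\ldots,x_k)x_n)
\]
is a stably wild and absolutely wild automorphism of the free Jordan algebra of rank $n$.
\end{theorem}
\Proof Take $r$ from Lemma \ref{l11}. The operator $\Theta=L_r$ is homogeneous and is not in $[U_k,U_k]$. It is nilpotent by Lemma \ref{l9}. So Proposition \ref{p2} applies. $\Box$

\begin{remark} The automorphisms in Theorems \ref{t1} and \ref{t4} are also stably wild in the free unital alternative and Jordan algebras. Indeed, the unital multiplicative envelope of $K1\oplus F_n$ is again $U_n$. The chain rule and Lemma \ref{l3} remain valid when elementary automorphisms are allowed to have constant terms. But the proof of Proposition \ref{p2} shows that $J(\phi_\Theta)\notin GE_n(U_n)$.
\end{remark}

\end{document}
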